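\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\f{\frac}
\def\bi{\binom}
\def\eq{\equiv}
\def\ls{\leqslant}
\def\gs{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ap\'ery-type supercongruences of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that the supercongruences modulo $p^{3r}$ for the Ap\'ery numbers have analogues of every order. For each positive integer $s$ we construct integers $a_n\gs2^n$, forming the diagonal of a rational function, such that
$$a_{mp^r}\eq a_{mp^{r-1}}\pmod{p^{sr}}$$
for all primes $p$ and all $m,r\gs1$. We also prove that the Ap\'ery numbers $A_n$ and $\beta_n$ themselves give examples with $s=5$ for all primes $p>5$, such as
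$$A_n^2-34A_nA_{n-1}+A_{n-1}^2\quad\text{and}\quad \beta_n^2+4\beta_n\beta_{n-1}-\beta_{n-1}^2.$$
\end{abstract}
\maketitle

\section{Introduction}

The irrationality proofs of R. Ap\'ery \cite{Ap} for $\zeta(3)$ and $\zeta(2)$ rest on the integers
$$A_n=\sum_{k=0}^n\bi nk^2\bi{n+k}k^2\quad\text{and}\quad\beta_n=\sum_{k=0}^n\bi nk^2\bi{n+k}k,$$
where $n\in\N=\{0,1,2,\ldots\}$. For $n\in\Z^+=\{1,2,3,\ldots\}$ they satisfy
\begin{align}
\label{recA}(n+1)^3A_{n+1}&=(34n^3+51n^2+27n+5)A_n-n^3A_{n-1},\\
\label{recB}(n+1)^2\beta_{n+1}&=(11n^2+11n+3)\beta_n+n^2\beta_{n-1}.
\end{align}
Sequences obeying a linear recurrence with polynomial coefficients are called {\it P-recursive}.

We say that a sequence $(a_n)_{n\gs1}$ satisfies the {\it Gauss congruences of order $s$} at a prime $p$ if
\begin{equation}\label{gauss}
a_{mp^r}\eq a_{mp^{r-1}}\pmod{p^{sr}}\quad\text{for all}\ m,r\in\Z^+.
\end{equation}
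In 1982 I. Gessel \cite{G82} proved that $A_{pn}\eq A_n\pmod{p^3}$ for any prime $p>3$. In 1985 F. Beukers \cite{Be} obtained \eqref{gauss} with $s=3$ and $p>3$ for $a_n=A_{n-1}$ and $a_n=\beta_{n-1}$, and in 1988 M. Coster \cite{Co} did the same for $A_n$ and $\beta_n$. Congruences of order $2$ or $3$ have since been established for many Ap\'ery-like sequences (see \cite{OSS,Go,AO}).

Integer sequences satisfying \eqref{gauss} at every prime were named {\it $s$-realizable} by G. Almkvist and W. Zudilin \cite{AZ}. The condition means that the numbers $b_d$ in
$$\sum_{n=1}^\infty a_nx^n=\sum_{d=1}^\infty b_d\f{d^sx^d}{1-x^d}$$
are integers. For $s=2,3$ it expresses the integrality of instanton numbers in mirror symmetry, and A. Schwarz, V. Vologodsky and J. Walcher \cite{SVW} call $\sum a_nx^n/n^s$ an {\it $s$-function} in this case. Any choice of the integers $b_d$ gives an $s$-realizable sequence, so the difficulty is to combine \eqref{gauss} with a recurrence. L.F. M\"uller \cite{Mu} showed that a $2$-realizable sequence with a rational generating function is periodic. The unbounded P-recursive examples in all these papers have $s\ls3$.

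There are signs of higher congruences. By \eqref{recB},
$$\sum_{k=0}^{n-1}(11k^2+13k+4)\beta_k=n^2(\beta_n+\beta_{n-1}).$$
So a result of H.-Q. Cao, Yu. Matiyasevich and Z.-W. Sun \cite[Theorem 1.2]{CMS} says that
\begin{equation}\label{cms}
\beta_p+\beta_{p-1}\eq\beta_1+\beta_0+4p^5B_{p-5}\pmod{p^6}
\end{equation}
for any prime $p>3$, where $B_0=1,\ B_1=-1/2,\ B_2,\ldots$ are the Bernoulli numbers. This cancellation is special to the index $1$, as \eqref{B1} and \eqref{B2} below show. A. Granville \cite{Gr} gave congruences modulo arbitrarily high powers of $p$ between products of factorials, but the corresponding factorial ratios are not integer-valued (cf. Remark \ref{landau}). This leads to the question whether the exponent $3$, or any exponent, is a limit for unbounded P-recursive sequences of integers.

Our main theorem shows that there is no limit.

\begin{theorem}\label{Th1}
Let $s$ be any positive integer.

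{\rm (i)} There are integers $a_n\gs2^n$ $(n\in\Z^+)$ such that
$$a_{mp^r}\eq a_{mp^{r-1}}\pmod{p^{sr}}$$
for all primes $p$ and all $m,r\in\Z^+$, and such that $\sum_{n\gs1}a_nx^n$ is the diagonal of a rational function over $\Q$. In particular, $(a_n)_{n\gs1}$ is P-recursive.

{\rm (ii)} There is also an $s$-realizable sequence $(a_n)_{n\gs1}$ which vanishes for even $n$, and for which $a_n\gs2^n$ and $a_{n+2}/a_n$ is a rational function of $n$ for odd $n$.
\end{theorem}

The starting point is F. Morley's congruence \cite{Mo}, as refined by L. Carlitz \cite{Ca}: for any prime $p>3$,
$$\f{(-1)^{(p-1)/2}}{4^{p-1}}\bi{p-1}{(p-1)/2}\eq1+\f{p^3}{12}B_{p-3}\pmod{p^4}.$$
The error term has the sign opposite to that in $\f12\bi{2p}p\eq1-\f23p^3B_{p-3}\pmod{p^4}$. We will see that Morley's binomial coefficient behaves $p$-adically like the {\it reciprocal} of a central binomial coefficient, to all orders. So errors can be cancelled by multiplying instead of dividing. For $n\in\Z^+$ define
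\begin{equation}\label{W}
W(n)=\begin{cases}\bi n{n/2}&\text{if}\ 2\mid n,\\[3pt]
(-1)^{(n-1)/2}4^{1-n}\bi{n-1}{(n-1)/2}&\text{if}\ 2\nmid n.\end{cases}
\end{equation}
If powers of $2$ are allowed in denominators, the construction has a simple closed form.

\begin{theorem}\label{Th2}
Let $m>1$ be an integer and let $s=2m-1$. For odd $n\in\Z^+$ put
$$U(n)=\prod_{b=1}^mW(bn)^{e_b}\in\Z\left[\f12\right],\quad\text{where}\ e_b=\f bm\bi{2m}{m+b}\in\Z^+.$$
Then, for any prime $p>s+2$, we have the $p$-adic congruence
\begin{equation}\label{U}
\f{U(pn)}{U(n)}\eq1+(-1)^{m-1}\f{(s-1)!}s(1-2^{1-s})(pn)^sB_{p-s}\pmod{p(pn)^s}.
\end{equation}
\end{theorem}

For example, $m=3$ gives $U(n)=W(n)^5W(2n)^4W(3n)$ with $s=5$.

\begin{remark}\label{landau}
Ordinary factorial ratios cannot serve this purpose. Suppose that $f(n)=\prod_i(c_in)!/\prod_j(d_jn)!$, with $\sum c_i=\sum d_j$, is integer-valued and not constant. By Landau's criterion \cite{La}, $\Delta(x)=\sum\lfloor c_ix\rfloor-\sum\lfloor d_jx\rfloor$ is nonnegative. Hence
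$$q:=\sum_i c_i^3-\sum_j d_j^3=\f3{\zeta(3)}\int_0^\infty\f{\Delta(x)}{x^4}\,dx>0.$$
Lemma \ref{series} gives $f(p)/f(1)\eq1-qp^3B_{p-3}/9\pmod{p^4}$ for $p>5$, so the coefficient of $p^3B_{p-3}$ is never zero.
\end{remark}

Next we return to the Ap\'ery numbers. In 2012 Z.-W. Sun \cite{S12} proved that
$$S_n:=\f1n\sum_{k=0}^{n-1}(2k+1)A_k$$
is an integer, and that $S_p\eq1+\f76p^3B_{p-3}\pmod{p^4}$ for any prime $p>3$. In contrast with \eqref{cms}, the following congruences hold at all indices.

\begin{theorem}\label{Th3}
Let $a_n$ be any of the three sequences
\begin{gather}
\label{QB}\beta_n^2+4\beta_n\beta_{n-1}-\beta_{n-1}^2,\\
\label{QA}A_n^2-34A_nA_{n-1}+A_{n-1}^2,\\
\label{LA}7(A_n-A_{n-1})+\f{32}n\sum_{k=0}^{n-1}(2k+1)A_k.
\end{gather}
Then $a_{mp^r}\eq a_{mp^{r-1}}\pmod{p^{5r}}$ for any prime $p>5$ and all $m,r\in\Z^+$.
\end{theorem}

For instance, \eqref{LA} has $a_1=60$ and $a_7=5257901940=60+7^5\times312840$.

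The two quadratic forms are essentially the only polynomials with this property.

\begin{theorem}\label{Th4}
Let $P\in\Q[x,y]$. The sequence $P(\beta_n,\beta_{n-1})$ satisfies the Gauss congruences of order $4$ at all sufficiently large primes if and only if $P\in\Q[x^2+4xy-y^2]$. The sequence $P(A_n,A_{n-1})$ does so if and only if $P\in\Q[x^2-34xy+y^2]$.
\end{theorem}

Section 2 contains some $p$-adic lemmas. Theorems \ref{Th1} and \ref{Th2} are proved in Section 3, and Theorem \ref{Th3} in Section 4. In Section 5 we deduce Theorem \ref{Th4} with the help of a recent theorem of H. Bachmann \cite{Ba}, which is used nowhere else.

\section{Some lemmas}

In this section $p$ is an odd prime, $\Z_p$ is the ring of $p$-adic integers, and $v$ is the $p$-adic valuation. Throughout the paper, $y=O(x)$ means $y\in x\Z_p$. Thus \eqref{gauss} says that $a_{pn}-a_n=O((pn)^s)$ for all $n\in\Z^+$.

We write $\log$ for the $p$-adic logarithm on $\Z_p^\times$, which vanishes at roots of unity. It maps $1+p\Z_p$ isometrically onto $p\Z_p$, and its inverse satisfies $\exp y=1+y+O(y^2)$.

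For $k\in\N$ and $m\in\Z^+$ we set
$$\Pi(k)=\prod_{\substack{0<j\ls k\\p\nmid j}}j,\qquad L(k)=\log\Pi(k),\qquad h_m(k)=\sum_{\substack{0<j\ls k\\p\nmid j}}\f1{j^m}.$$
The partial sums of a continuous function on $\Z_p$ extend uniquely to a continuous function on $\Z_p$. So $L(x)$ and $h_m(x)$ are defined for all $x\in\Z_p$. The differences $L(x)-L(x-1)$ and $h_m(x)-h_m(x-1)$ equal $\log x$ and $x^{-m}$ when $x$ is a unit, and they vanish when $x\in p\Z_p$.

\begin{lemma}\label{func}
For $x\in\Z_p$ we have
\begin{equation}\label{refl}
L(-1-x)=-L(x)\quad\text{and}\quad h_m(-1-x)=(-1)^{m-1}h_m(x).
\end{equation}
For $x\in p\Z_p$ we have
\begin{align}
\label{dupL}L\left(x-\tfrac12\right)&=L(2x)-L(x)-2x\left(1-\tfrac1p\right)\log2,\\
\label{duph}h_m\left(x-\tfrac12\right)&=2^mh_m(2x)-h_m(x)\quad\text{if}\ 2\mid m.
\end{align}
\end{lemma}
\begin{proof}
The two sides of each identity in \eqref{refl} vanish at $x=0$ and have the same differences. So they agree on $\N$, and hence on $\Z_p$. In particular $L(-1/2)=0$, and $h_m(-1/2)=0$ for even $m$. For $x\in p\N$, we get \eqref{dupL} and \eqref{duph} by separating the even and odd $j$ in the sums $L(2x)$ and $h_m(2x)$. The general case follows by continuity.
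\end{proof}

For any integer $k\gs2$, define
\begin{equation}\label{zeta}
\zeta_p(k)=\f1{k-1}\sum_{t=0}^\infty\bi{1-k}tB_tp^{t-1}h_{k-1+t}(p).
\end{equation}
This is the Kubota--Leopoldt value $L_p(k,\omega^{1-k})$, but we need only the formula. The next lemma is known (cf. L.C. Washington \cite{Wa}). We include a proof to fix the normalizations.

\begin{lemma}\label{series}
There is a constant $\gamma\in\Q_p$ such that for all $x\in p\Z_p$ we have
\begin{align}
\label{hser}h_m(x)&=-\sum_{j=1}^\infty\bi{-m}j\zeta_p(m+j)x^j,\\
\label{Lser}L(x)&=\gamma x-\sum_{k\gs3,\ 2\nmid k}\f{\zeta_p(k)}kx^k.
\end{align}
Moreover, $\zeta_p(k)=0$ for even $k$,
\begin{equation}\label{vz}
v(\zeta_p(k))\gs-1-v(k-1)\quad\text{for all}\ k\gs2,
\end{equation}
and
\begin{equation}\label{zB}
\zeta_p(k)\eq\f{B_{p-k}}k\pmod p\quad\text{for odd $k$ with}\ 3\ls k\ls p-2.
\end{equation}
\end{lemma}
\begin{proof}
Let $x=pi$ with $i\in\N$. Then
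$$h_m(x)=\sum_{y=0}^{i-1}\sum_{r=1}^{p-1}\f1{(r+py)^m}=\sum_{l=0}^\infty\bi{-m}lh_{m+l}(p)p^l\sum_{y=0}^{i-1}y^l,$$
and
$$\sum_{y=0}^{i-1}y^l=\sum_{j=1}^{l+1}\f1j\bi l{j-1}B_{l+1-j}i^j.$$
Since $pB_t\in\Z_p$ for all $t$, the coefficients of the resulting double series tend to zero, and we may collect powers of $i$. Put $t=l+1-j$ and $k=m+j$. As
$$\f1j\bi{-m}l\bi l{j-1}=\f1j\bi{-m}{j-1}\bi{1-k}t=-\bi{-m}j\f1{k-1}\bi{1-k}t,$$
we obtain \eqref{hser} on $p\N$, and hence on $p\Z_p$. By \eqref{refl}, $h_1(-x)=h_1(-1-x)=h_1(x)$ on $p\Z_p$. So $\zeta_p(k)=0$ for even $k$.

The same calculation applies to $L(x)$, starting from
$$\log(r+py)=\log r+\sum_{l\gs1}\f{(-1)^{l-1}}l\left(\f{py}r\right)^l.$$
For $j\gs2$ and $t=l+1-j$ we have $\f{(-1)^{l-1}}l\bi l{j-1}=\f{(-1)^j}{j-1}\bi{1-j}t$. So the coefficient of $x^j$ is $(-1)^j\zeta_p(j)/j$, which gives \eqref{Lser}.

The bound \eqref{vz} holds because $B_tp^{t-1}\in\Z_p$ for $t\gs1$. If $k$ is odd and $3\ls k\ls p-2$, then every term of \eqref{zeta} with $t\gs1$ is divisible by $p$. So \eqref{zB} follows from Glaisher's congruence $h_{k-1}(p)\eq\f{k-1}kpB_{p-k}\pmod{p^2}$ (see \cite[Section 3]{CMS}).
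\end{proof}

Besides $W(n)$ we need a factor divisible by a large power of $2$. For odd $n\in\Z^+$ let
$$V(n)=4^n\bi{(3n-1)/2}n.$$

\begin{lemma}\label{WV}
Let $n\in\Z^+$ and $N=pn$. Then $W(N)/W(n)\in1+p\Z_p$ and
\begin{equation}\label{logW}
\log\f{W(N)}{W(n)}=-(-1)^n\sum_{k\gs3,\ 2\nmid k}(1-2^{1-k})\f{\zeta_p(k)}kN^k.
\end{equation}
If $n$ is odd, then also $V(N)/V(n)\in1+p\Z_p$ and
\begin{equation}\label{logV}
\log\f{V(N)}{V(n)}=-\sum_{k\gs3,\ 2\nmid k}q_k\f{\zeta_p(k)}kN^k,
\end{equation}
where $q_k=3^k-(3/2)^k-2+2^{-k}$.
\end{lemma}
\begin{proof}
We use $k!=p^{\lfloor k/p\rfloor}\lfloor k/p\rfloor!\,\Pi(k)$. By Wilson's theorem, $\Pi(N)\eq(-1)^n\pmod p$. For even $n$ we have $W(N)/W(n)=\Pi(N)/\Pi(N/2)^2$. This lies in $1+p\Z_p$ and has logarithm $L(N)-2L(N/2)$.

Now let $n$ be odd. Then
\begin{align*}
\f{W(N)}{W(n)}&=\f{(-1)^{(p-1)/2}\,\Pi(N)}{4^{(p-1)n}\,\Pi((N-1)/2)^2},\\
\f{V(N)}{V(n)}&=\f{4^{(p-1)n}\,\Pi((3N-1)/2)}{\Pi(N)\,\Pi((N-1)/2)}.
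\end{align*}
Both lie in $1+p\Z_p$, since
$$\Pi\left(\tfrac{N-1}2\right)\eq(-1)^{(n-1)/2}\left(\tfrac{p-1}2\right)!\quad\text{and}\quad\left(\tfrac{p-1}2\right)!^{\,2}\eq(-1)^{(p+1)/2}\pmod p.$$
By \eqref{dupL},
$$L\left(\tfrac{N-1}2\right)=L(N)-L(N/2)-(p-1)n\log2,$$
and similarly with $3n$ in place of $n$. So the logarithms of the two quotients are
$$2L(N/2)-L(N)\quad\text{and}\quad L(3N)-L(3N/2)-2L(N)+L(N/2).$$
It remains to apply \eqref{Lser}; the linear terms cancel in each case.
\end{proof}

The rest of this section is needed only in Section 4, and we assume $p>5$. Call a function $\varphi(x)=\sum_{l\gs0}c_lx^l$ on $p\Z_p$ {\it admissible} if $c_l\in\Q_p$ and $v(c_l)\gs-l/3$ for all $l$. The admissible functions form a ring containing $\Z_p[[x]]$. For admissible $\varphi$ we have $c_0,c_1,c_2\in\Z_p$ and
$$\varphi(x)=c_0+c_1x+O(x^2).$$

By \eqref{zB}, $\zeta_p(3)$ and $\zeta_p(5)$ lie in $\Z_p$. For odd $k\gs7$, \eqref{vz} gives $v(\zeta_p(k))\gs-(k-4)/3$, because $v(k-1)=e>0$ forces $k>2\cdot7^e$. Hence, by \eqref{hser}, the functions
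\begin{equation}\label{adm}
\f{h_1(x)}{x^2},\quad\f{h_2(x)}x,\quad\f{h_1(x)+\zeta_p(3)x^2}{x^3},\quad\f{h_3(x)}x,\quad h_4(x)
\end{equation}
are admissible. The first two are even and the other three are odd. In particular, for $x\in p\Z_p$,
\begin{equation}\label{hest}
\begin{aligned}
h_1(x)&=-\zeta_p(3)x^2+O(x^4),&\qquad h_3(x)&=O(x^2),\\
h_2(x)&=2\zeta_p(3)x+O(x^3),&h_4(x)&=O(x).
\end{aligned}
\end{equation}

\begin{lemma}\label{sum}
Let $p>5$, let $\varphi(x)=\sum c_lx^l$ be admissible, and let $\theta\in\Z_p$. There is a constant $\kappa\in c_0+p\Z_p$ such that
$$\sum_{y=0}^{i-1}\varphi(py+p\theta)=\kappa i+\f{c_1}2pi^2+O(p^2i^2)\quad\text{for all}\ i\in\N.$$
In particular, the sum is $O(pi)$ if $c_0=0$.
\end{lemma}
\begin{proof}
The terms with $l=0,1$ contribute $c_0i+c_1p(i^2/2+(\theta-1/2)i)$. In general, $(y+\theta)^l$ is a $\Z_p$-linear combination of the $\bi yj$ with $j\ls l$. Thus $\sum_{y<i}(y+\theta)^l$ is a polynomial in $i$ without constant term, whose coefficients lie in $\Z_p/(l+1)!$. We have
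$$v\left(\f{c_lp^l}{(l+1)!}\right)\gs l-\f l3-\f l6=\f l2.$$
So this valuation tends to infinity and is at least $2$ for $l\gs3$. It is also at least $2$ for $l=2$. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{Th1} and \ref{Th2}}

Note that $e_b=\bi{2m-1}{m+b-1}-\bi{2m-1}{m+b}$ is indeed an integer. For odd $k\in\Z^+$, the sum
$$\sum_{b=1}^m(-1)^be_bb^k=\f1{2m}\sum_{b=-m}^m(-1)^b\bi{2m}{m+b}b^{k+1}$$
is $(-1)^m/(2m)$ times a $2m$th difference of $x^{k+1}$. Therefore
\begin{equation}\label{diff}
\sum_{b=1}^m(-1)^be_bb^k=\begin{cases}0&\text{if}\ k=1,3,\ldots,2m-3,\\(-1)^m(2m-1)!&\text{if}\ k=2m-1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th2}]
Put $N=pn$. As $n$ is odd, Lemma \ref{WV} gives $U(N)/U(n)\in1+p\Z_p$ and
$$\log\f{U(N)}{U(n)}=-\sum_{k\gs3,\ 2\nmid k}(1-2^{1-k})\f{\zeta_p(k)}kN^k\sum_{b=1}^m(-1)^be_bb^k.$$
The terms with $k<s$ vanish by \eqref{diff}. In view of \eqref{diff} and \eqref{zB}, the term with $k=s$ is congruent modulo $pN^s$ to the second term on the right-hand side of \eqref{U}.

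By \eqref{vz}, for any odd prime $p$ and any integers $k>s\gs1$ we have
\begin{equation}\label{tail}
v\left(\f{\zeta_p(k)}kN^k\right)\gs sv(N)+k-s-1-v(k(k-1)).
\end{equation}
In our case $p\gs s+4$. So $k-s-1-v(k(k-1))\gs1$ for every odd $k>s$: this is clear if $k<p$, and for $k\gs p$ we have $v(k(k-1))\ls1+k-p$. Thus the remaining terms are $O(pN^s)$. Taking exponentials, we get \eqref{U}.
\end{proof}

We cannot clear the denominators of $U(n)$ by a factor $4^{cn}$, since this would bring in the Fermat quotient of $2$. We use $V(n)$ instead.

\begin{lemma}\label{u}
Let $s\in\Z^+$ and $m=s+2$. There are an odd $c\in\Z^+$ and even $K,f_1,\ldots,f_m\in\Z^+$ such that
$$u(n):=V(n)^K\prod_{b=1}^mW(bcn)^{f_b}$$
has the following properties for every odd $n\in\Z^+$.

{\rm (i)} The quotient $\tilde u(n):=u(n)/\bi{cn-1}{(cn-1)/2}$ is a positive integer divisible by $2^{sn}$.

{\rm (ii)} For every odd prime $p$, we have $u(pn)/u(n)=1+O((pn)^s)$.
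\end{lemma}
\begin{proof}
For odd $c\in\Z^+$, consider the linear system
\begin{equation}\label{system}
\sum_{b=1}^m(-1)^bb^kx_b=-\f{q_k}{(1-2^{1-k})c^k}\qquad(k=3,5,\ldots,2m-3).
\end{equation}
Its matrix does not depend on $c$, and its rows are linearly independent by the Vandermonde determinant. So there is $C\in\Z^+$, independent of $c$, such that \eqref{system} has a rational solution with all $|x_b|\ls C/c^3$. By \eqref{diff} we may add $(C+1)e_b/c^3$ to each $x_b$. This gives a rational solution with $0<x_b\ls C'/c^3$, where $C'$ is again independent of $c$. Fix $c$ so large that
$$\sum_{b=1}^mbcx_b\ls\f12.$$
Then choose an even $K\gs s$ such that all the numbers $f_b=Kx_b$ are even integers.

Since $f_1\gs1$, the number $\tilde u(n)$ is a product of positive binomial coefficients and the power of $2$ with exponent
$$2Kn-2\sum_{2\nmid b}f_b(bcn-1)\gs Kn\gs sn.$$
This proves (i).

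Let $p$ be an odd prime and let $N=pn$. By Lemma \ref{WV}, $u(N)/u(n)\in1+p\Z_p$ and
$$\log\f{u(N)}{u(n)}=-\sum_{k\gs3,\ 2\nmid k}\bigg(Kq_k+(1-2^{1-k})c^k\sum_{b=1}^m(-1)^bf_bb^k\bigg)\f{\zeta_p(k)}kN^k.$$
The expression in the large parentheses lies in $\Z[1/2]$, and it vanishes for $k\ls2s+1$ by \eqref{system}. For $k\gs2s+3$ we have
$$k-s-1\gs\f{k+1}2\gs v(k(k-1)).$$
So all terms are $O(N^s)$ by \eqref{tail}, and (ii) follows.
\end{proof}

To pass from odd indices to all indices, we use integers studied by Gessel \cite{G92}. Recall that the Catalan numbers are $C_j=\bi{2j}j/(j+1)=\bi{2j}j-\bi{2j}{j+1}$.

\begin{lemma}\label{gessel}
For $i,j\in\N$ we have
\begin{equation}\label{ges}
\f{i-j}{i+j+1}\bi{2i}i\bi{2j}j=\sum_{k=0}^i\bi{2i-2k}{i-k}C_{j+k}-\bi{2i}i\bi{2j}j.
\end{equation}
\end{lemma}
\begin{proof}
Put $F(i,j)=\f{2i+1}{i+j+1}\bi{2i}i\bi{2j}j$. Then $F(0,j)=C_j$, and for $i\gs1$ we have
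$$F(i,j)-F(i-1,j+1)=\f{\bi{2i}i\bi{2j}j}{i+j+1}\left(2i+1-\f{i(2j+1)}{j+1}\right)=\bi{2i}iC_j.$$
So the sum over $k$ in \eqref{ges} equals $F(i,j)$, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $u$, $\tilde u$ and $c$ be as in Lemma \ref{u}.

(i) For $n\in\Z^+$ and odd $l\in\Z^+$, set
$$t(n,l)=\f n{n+l}\,u(l)\,u(l+2n),$$
and define
\begin{equation}\label{an}
a_n=\sum_{\substack{0<l<2n\\2\nmid l}}t(n,l)^s.
\end{equation}
With $i=(c(l+2n)-1)/2$ and $j=(cl-1)/2$, we have
\begin{equation}\label{tint}
t(n,l)=\f{i-j}{i+j+1}\bi{2i}i\bi{2j}j\,\tilde u(l)\,\tilde u(l+2n).
\end{equation}
By Lemmas \ref{u} and \ref{gessel}, this is a positive integer divisible by $2^n$. Hence $a_n$ is a positive multiple of $2^{sn}$. As $mp^{r-1}\gs r$, this proves \eqref{gauss} for $p=2$.

Now let $p$ be an odd prime and put $N=pn$. If $p\nmid l$, then $p\nmid N+l$ and so $t(N,l)=O(N)$. Therefore
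$$a_N=\sum_{\substack{0<l<2n\\2\nmid l}}t(pn,pl)^s+O(N^s).$$
Fix $l$ in this sum and let $d=\gcd(n,l)$. Since $d$ divides both $l$ and $l+2n$, Lemma \ref{u}(ii) gives
$$\f{t(pn,pl)}{t(n,l)}=\f{u(pl)}{u(l)}\cdot\f{u(p(l+2n))}{u(l+2n)}=1+O((pd)^s).$$
On the other hand,
$$\f{n+l}d\,t(n,l)=\f nd\,u(l)u(l+2n),$$
and $n/d$ is coprime to $(n+l)/d$. So $n/d$ divides $t(n,l)$. Consequently
$$t(pn,pl)^s-t(n,l)^s=O\left((n/d)^s(pd)^s\right)=O(N^s).$$
Summing over $l$, we get $a_N-a_n=O(N^s)$.

Finally, write $l=2k+1$ with $0\ls k\ls n-1$ in \eqref{an}. By \eqref{tint} and \eqref{ges}, $a_n$ is built from binomial coefficients and powers of $2$, with arguments affine in the indices, by means of sums, products and summations with affine bounds. That is, it is a {\it multiple binomial sum}. By a theorem of A. Bostan, P. Lairez and B. Salvy \cite{BLS}, the generating function of such a sequence is the diagonal of a rational power series over $\Q$. By L. Lipshitz \cite{Li}, the coefficients of such a diagonal are P-recursive.

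(ii) Take $a_n=u(n)$ for odd $n$, and $a_n=0$ for even $n$. Clearly $u(n+2)/u(n)$ is a rational function of $n$. For odd primes, \eqref{gauss} follows from Lemma \ref{u}. For $p=2$, the difference $a_{2n}-a_n$ is zero if $n$ is even and a multiple of $2^s$ if $n$ is odd.

This concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{Th3}}

Throughout this section $p>5$ is a prime, $n\in\Z^+$ and $N=pn$. We will deduce Theorem \ref{Th3} from the following auxiliary result. It refines the congruences of Beukers and Coster modulo $N^3$. Refinements modulo $pN^3$ for $A_N$ and $\beta_N$ were given by J.-C. Liu \cite{Liu} (see also \cite{SZH}).

\begin{theorem}\label{frob}
Put $\delta=\zeta_p(3)N^3$. Then
\begin{align}
\label{B1}\beta_N&=\beta_n+\delta(\beta_{n-1}-2\beta_n)+O(N^5),\\
\label{B2}\beta_{N-1}&=\beta_{n-1}+\delta(\beta_n+2\beta_{n-1})+O(N^5),\\
\label{A1}A_N&=A_n+\f\delta6(A_{n-1}-17A_n)+O(N^5),\\
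\label{A2}A_{N-1}&=A_{n-1}+\f\delta6(17A_{n-1}-A_n)+O(N^5),\\
\label{S1}S_N&=S_n+\f{7\delta}{12}(A_n+A_{n-1})+O(N^5).
\end{align}
\end{theorem}

Fix $a,b\in\{1,2\}$. For $k\in\N$ let
$$T_k(n)=\prod_{j=1}^k\left(1-\f nj\right)^a\left(1+\f nj\right)^b=(-1)^{ak}\bi{n-1}k^a\bi{n+k}k^b,$$
and define
$$w_j(n)=\sum_{i=1}^nT_{i-1}(n)\left(\f ni\right)^j.$$
We abbreviate $T_k(n)$ to $T_k$. In sums over $i=1,\ldots,n$ we always write
$$M=pi\qquad\text{and}\qquad\rho=\f ni=\f NM.$$
Since $\rho\bi{n-1}{i-1}=\bi ni$ and $\rho\bi{n+i-1}{i-1}=\bi{n+i-1}i$, we have
\begin{equation}\label{int}
T_{i-1}\rho^j\in\Z\quad\text{for}\ 0\ls j\ls a+b.
\end{equation}
Also,
\begin{equation}\label{dT}
T_{i-1}-T_i=T_{i-1}\left(1-(1-\rho)^a(1+\rho)^b\right)\in(a-b)\rho T_{i-1}+\rho^2\Z,
\end{equation}
and $T_{i-1}-T_i\in\rho\Z$ by \eqref{int}. As $T_n=0$, for any sequence $(G_i)$ with $G_0=0$ we have
\begin{equation}\label{abel}
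\sum_{i=1}^nT_{i-1}(G_i-G_{i-1})=\sum_{i=1}^n(T_{i-1}-T_i)G_i.
\end{equation}
This sum is $O(N)$ if $G_i=O(M)$ for all $i$. It is $O(N^2)$ if $a=b$ and $G_i=O(M^2)$ for all $i$. Finally,
\begin{equation}\label{split}
T_k(N)=T_{\lfloor k/p\rfloor}E(k),\quad\text{where}\ E(k)=\prod_{\substack{0<j\ls k\\p\nmid j}}\left(1-\f Nj\right)^a\left(1+\f Nj\right)^b,
\end{equation}
and
\begin{equation}\label{logE}
\log E(k)=-\sum_{m=1}^4\f{a+(-1)^mb}mN^mh_m(k)+O(N^5).
\end{equation}

\begin{lemma}\label{w}
If $a+b\gs3$, then
\begin{equation}\label{w3}
w_3(N)=w_3(n)+\delta\left((a-b)w_1(n)-(a+b)w_2(n)\right)+O(N^5).
\end{equation}
If $a=b=2$, then also
\begin{equation}\label{w4}
w_4(N)=w_4(n)-4\delta w_3(n)+O(N^5).
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $\Z_p$ generated by $N^2M^3$ and $N^5$. It contains $N^3M^2$ and $N^4M$. By \eqref{logE} and \eqref{hest}, we have $(\log E(M))^2\in I$ and
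\begin{equation}\label{EM}
E(M)\eq1-(a-b)Nh_1(M)-(a+b)\zeta_p(3)N^2M\pmod I.
\end{equation}
By \eqref{int}, $T_{i-1}\rho^jI\subseteq N^5\Z_p$ for $3\ls j\ls a+b$.

In $w_3(N)=\sum_{k=1}^NT_{k-1}(N)(N/k)^3$, the terms with $p\mid k$ therefore contribute
\begin{align*}
\sum_{i=1}^nT_{i-1}\rho^3E(M)={}&w_3(n)-(a+b)\delta w_2(n)\\
&-(a-b)N^4\sum_{i=1}^nT_{i-1}\f{h_1(M)}{M^3}+O(N^5).
\end{align*}
For the terms with $p\nmid k$ we use $E(k-1)=1-(a-b)Nh_1(k-1)+O(N^2)$. Put
$$h^*(M)=\sum_{\substack{0<j<k\ls M\\p\nmid jk}}\f1{jk^3}.$$
By \eqref{split} and \eqref{abel}, these terms contribute
$$N^3\sum_{i=1}^n(T_{i-1}-T_i)\left(h_3(M)-(a-b)Nh^*(M)\right)+O(N^5).$$
Replacing $(j,k)$ by $(M-j,M-k)$, we see that
$$2h^*(M)\eq h_1(M)h_3(M)-h_4(M)\eq0\pmod{M\Z_p}.$$
So $h^*$ may be dropped. By \eqref{dT} and $h_3(M)=O(M^2)$, what remains is
$$(a-b)N^4\sum_{i=1}^nT_{i-1}\f{h_3(M)}M+O(N^5).$$

In view of \eqref{adm},
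$$\f{h_3(M)}M-\f{h_1(M)}{M^3}=\f{\zeta_p(3)}M+\varphi(M),$$
where $\varphi$ is admissible and $\varphi(0)=0$. By Lemma \ref{sum}, $\sum_{l=1}^i\varphi(pl)=O(M)$. Hence $\sum_{i=1}^nT_{i-1}\varphi(M)=O(N)$ by \eqref{abel}. Since $N^4\sum_{i=1}^nT_{i-1}\zeta_p(3)/M=\delta w_1(n)$, adding the two contributions gives \eqref{w3}.

Now let $a=b=2$. By \eqref{EM}, the terms of $w_4(N)$ with $p\mid k$ contribute $w_4(n)-4\delta w_3(n)+O(N^5)$. The other terms contribute
$$N^4\sum_{i=1}^n(T_{i-1}-T_i)h_4(M)+O(N^5)=O(N^5).$$
This proves \eqref{w4}.
\end{proof}

For $a=b$ we also define
$$\sigma_a(n)=\sum_{k=0}^{n-1}\f{nT_k(n)}{2k+1}.$$
Each term is an integer, because
\begin{equation}\label{odd}
\f n{2k+1}\bi{n-1}k\bi{n+k}k=\bi{2k}k\bi{n+k}{2k+1}.
\end{equation}

\begin{lemma}\label{sigma}
We have $\sigma_1(n)=(1-(-1)^n)/2$ and $\sigma_2(n)=S_n$.
\end{lemma}
\begin{proof}
By \eqref{odd},
$$\sum_{n\gs1}\sigma_1(n)x^n=\sum_{k\gs0}\bi{2k}k\f{(-1)^kx^{k+1}}{(1-x)^{2k+2}}=\f x{(1-x)^2}\cdot\f{1-x}{1+x}=\f x{1-x^2}.$$
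The second formula is due to Sun \cite{S12}. Induction on $n$ gives
$$\sum_{l=0}^{n-1}(2l+1)\bi{l+k}{2k}^2=(2k+1)\bi{n+k}{2k+1}^2.$$
Multiply by $\bi{2k}k^2$ and sum over $k$. In view of \eqref{odd}, this yields $nS_n=n\sigma_2(n)$.
\end{proof}

\begin{lemma}\label{S}
For $a=b=2$ we have
$$\sigma_2(N)=\sigma_2(n)+\f72\delta w_2(n)+O(N^5).$$
\end{lemma}
\begin{proof}
We treat the cases $a=b=1$ and $a=b=2$ together. The first will determine a constant which occurs in both. Put
$$g(x)=\f{h_2(x)}{2x+1}\quad\text{and}\quad\chi(x)=\f{h_1(2x)-h_1(x)/2}{x^2}.$$
On $p\Z_p$ the function $\chi$ is admissible and even, with $\chi(x)=-\f72\zeta_p(3)+O(x^2)$. Also,
$$M^2\chi(M)=\sum_{\substack{0\ls k<M\\p\nmid2k+1}}\f1{2k+1}.$$

We claim that for $M-p\ls k<M$,
\begin{equation}\label{term}
\f{NT_k(N)}{2k+1}=T_{i-1}\left(\f N{2k+1}-aN^3g(k)\right)+O(N^5).
\end{equation}
If $p\nmid2k+1$, this follows from $E(k)=1-aN^2h_2(k)+O(N^4)$. Otherwise $2k+1=p(2i-1)$. Then $h_2(k)$ and $h_4(k)$ are $O(2k+1)$ by \eqref{duph} and \eqref{hest}, so that
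$$E(k)=1-aN^2h_2(k)+O((2k+1)N^4)+O(N^5).$$
As $NT_{i-1}/(2k+1)$ is an integer by \eqref{odd}, we again get \eqref{term}.

Sum \eqref{term} over $k$ and apply \eqref{abel}. This gives
\begin{align*}
\sigma_a(N)={}&\sigma_a(n)+N\sum_{i=1}^n(T_{i-1}-T_i)M^2\chi(M)\\
&-aN^3\sum_{i=1}^nT_{i-1}\sum_{k=M-p}^{M-1}g(k)+O(N^5).
\end{align*}
Here $(T_{i-1}-T_i)M^2=N^2T_{i-1}(a-(a-1)\rho^2)$. Therefore
\begin{equation}\label{sig}
\begin{aligned}
\sigma_a(N)={}&\sigma_a(n)+\f72(a-1)\delta w_2(n)\\
&+aN^3\sum_{i=1}^nT_{i-1}(\Psi_i-\Psi_{i-1})+O(N^5),
\end{aligned}
\end{equation}
where
$$\Psi_i=\sum_{l=1}^i\chi(pl)-\sum_{k=0}^{pi-1}g(k)$$
depends on neither $a$ nor $n$.

The set
$$R=\left\{r\in\Z:\ -\tfrac{p-1}2\ls r\ls\tfrac{p-3}2\right\}\cup\left\{-\tfrac12\right\}$$
is a complete system of residues modulo $p$, stable under $r\mapsto-1-r$. For each $r\in R$ the function $x\mapsto g(r+x)$ on $p\Z_p$ is admissible. For $r\gs0$ this follows from $h_2(r+x)=h_2(x)+\sum_{j=1}^r(x+j)^{-2}$. For negative integers $r$ it then follows from $g(-1-x)=g(x)$, a consequence of \eqref{refl}. For $r=-1/2$ it follows from \eqref{adm}, since \eqref{duph} gives
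$$g\left(x-\tfrac12\right)=\f{4h_2(2x)-h_2(x)}{2x}.$$
Again by $g(-1-x)=g(x)$, the linear coefficients of these $p$ functions add up to zero. The linear coefficient of $\chi$ is zero as well. We apply Lemma \ref{sum} to $\chi$ and to each residue class of $k$. This gives a constant $\kappa\in\Z_p$, depending only on $p$, such that
$$\Psi_i=\kappa i+O(p^2i^2)\quad\text{for all}\ i\in\N.$$
By \eqref{abel} with $G_i=\Psi_i-\kappa i$, formula \eqref{sig} becomes
\begin{equation}\label{sig2}
\sigma_a(N)=\sigma_a(n)+\f72(a-1)\delta w_2(n)+a\kappa N^3\sum_{k=0}^{n-1}T_k+O(N^5).
\end{equation}

Take $a=1$. Then $\sigma_1(N)=\sigma_1(n)$ by Lemma \ref{sigma}, and the Chu--Vandermonde identity gives
$$\sum_{k=0}^{n-1}T_k=\sum_{k=0}^{n-1}\bi{n-1}k\bi{-n-1}k=\bi{-2}{n-1}=(-1)^{n-1}n.$$
Thus $\kappa=O(p^2n)$ for every $n\in\Z^+$, and so $\kappa=0$. Now \eqref{sig2} with $a=2$ is the desired result.
\end{proof}

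\begin{proof}[Proof of Theorem \ref{frob}]
Write $w_j=w_j(n)$. In each case below, the first relation is $\sum_{i=1}^n(T_{i-1}-T_i)=1$. The other two come from
\begin{gather*}
T_{i-1}\rho^{a+b}=(-1)^{a(i-1)}\bi ni^a\bi{n+i-1}i^b,\\
\bi{n-1}i=\left(1-\f1\rho\right)\bi ni,\qquad\bi{n+i}i=\left(1+\f1\rho\right)\bi{n+i-1}i.
\end{gather*}

{\it Case} 1. $(a,b)=(2,1)$.

We have
$$w_1+w_2-w_3=1,\quad\beta_n=1+w_2+w_3,\quad\beta_{n-1}=1+w_1-2w_2+w_3.$$
Hence
$$5w_1=\beta_n+2\beta_{n-1},\quad5w_2=2\beta_n-\beta_{n-1},\quad5(w_3+1)=3\beta_n+\beta_{n-1}.$$
So \eqref{w3} gives
\begin{equation}\label{c1}
3\beta_N+\beta_{N-1}=3\beta_n+\beta_{n-1}-5\delta(\beta_n-\beta_{n-1})+O(N^5).
\end{equation}

{\it Case} 2. $(a,b)=(1,2)$.

Expanding $\f1{n!}\f{d^n}{dx^n}(x^n(x-1)^n)$ in two ways, we get
$$\sum_{k=0}^n(-1)^{n-k}\bi nk\bi{n+k}kx^k=\sum_{k=0}^n\bi nk^2x^k(x-1)^{n-k}.$$
Put $x=1+y$, multiply by $(1+y)^n$ and compare the coefficients of $y^n$. This gives the known formula
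$$\beta_n=\sum_{k=0}^n(-1)^{n-k}\bi nk\bi{n+k}k^2.$$
With $\varepsilon=(-1)^{n-1}=(-1)^{N-1}$, we thus have
$$w_2+w_3-w_1=1,\quad\varepsilon\beta_n=w_1+2w_2+w_3-1,\quad\varepsilon\beta_{n-1}=1+w_2-w_3.$$
Hence
$$5\varepsilon w_1=2\beta_n-\beta_{n-1},\quad5\varepsilon w_2=\beta_n+2\beta_{n-1},\quad5\varepsilon(w_3-1)=\beta_n-3\beta_{n-1}.$$
So \eqref{w3} gives
$$\beta_N-3\beta_{N-1}=\beta_n-3\beta_{n-1}-5\delta(\beta_n+\beta_{n-1})+O(N^5).$$
Together with \eqref{c1}, this proves \eqref{B1} and \eqref{B2}.

{\it Case} 3. $(a,b)=(2,2)$.

We have
$$2w_2-w_4=1,\quad A_n=1+w_2+2w_3+w_4,\quad A_{n-1}=1+w_2-2w_3+w_4.$$
Hence $A_n+A_{n-1}=6w_2=3(w_4+1)$ and $A_n-A_{n-1}=4w_3$. By Lemma \ref{w},
\begin{align}
\label{c3}A_N-A_{N-1}&=A_n-A_{n-1}-\f83\delta(A_n+A_{n-1})+O(N^5),\\
\notag A_N+A_{N-1}&=A_n+A_{n-1}-3\delta(A_n-A_{n-1})+O(N^5).
\end{align}
These give \eqref{A1} and \eqref{A2}. Finally, \eqref{S1} follows from Lemmas \ref{sigma} and \ref{S}.
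\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Consider the derivations
$$D_\beta=(y-2x)\f\partial{\partial x}+(x+2y)\f\partial{\partial y},\qquad D_A=\f{y-17x}6\f\partial{\partial x}+\f{17y-x}6\f\partial{\partial y}.$$
Let $P\in\Z_p[x,y]$. Since $\delta^2=O(N^6)$, Theorem \ref{frob} implies that
\begin{align}
\label{PB}P(\beta_N,\beta_{N-1})&=P(\beta_n,\beta_{n-1})+\delta\,(D_\beta P)(\beta_n,\beta_{n-1})+O(N^5),\\
\label{PA}P(A_N,A_{N-1})&=P(A_n,A_{n-1})+\delta\,(D_AP)(A_n,A_{n-1})+O(N^5).
\end{align}
A direct calculation gives
$$D_\beta(x^2+4xy-y^2)=0\quad\text{and}\quad D_A(x^2-34xy+y^2)=0.$$
This settles \eqref{QB} and \eqref{QA}. The assertion for \eqref{LA} follows from \eqref{c3} and \eqref{S1}, as $7\times\f83=32\times\f7{12}$.
\end{proof}

\section{Proof of Theorem \ref{Th4}}

\begin{lemma}\label{dense}
Let $X_n=\beta_n$ for all $n$, or $X_n=A_n$ for all $n$. If $F\in\Q[x,y]$ and $F(X_n,X_{n-1})=0$ for all $n\in\Z^+$, then $F=0$.
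\end{lemma}
\begin{proof}
The sequence $(X_n)$ is increasing, and $X_n\gs2^n$. By \eqref{recA} and \eqref{recB}, the ratios $r_n=X_n/X_{n-1}$ lie in $[1,34]$.

Suppose that $F\ne0$, and let $F_d$ be its homogeneous part of top degree $d$. Dividing $F(X_n,X_{n-1})=0$ by $X_{n-1}^d$, we see that the real number $F_d(r_n,1)$ tends to zero exponentially. So $r_n$ is exponentially close to one of the finitely many roots of the nonzero polynomial $F_d(x,1)$. Hence there are $\xi,\eta\in[1,34]$ such that $r_n=\xi+o(1/n)$ and $r_{n+1}=\eta+o(1/n)$ along an infinite set of $n$.

Insert this in the recurrence and compare the two leading orders in $n$. For $\beta_n$ we obtain $\eta=11+1/\xi$ and $2\eta=11$. For $A_n$ we obtain $\eta=34-1/\xi$ and $3\eta=51$. Both are impossible, since $\xi\gs1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4}]
The ``if'' parts follow from Theorem \ref{Th3}.

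For the converse, let $(X_n,D,Q)$ be either
$$(\beta_n,\ D_\beta,\ x^2+4xy-y^2)\quad\text{or}\quad(A_n,\ D_A,\ x^2-34xy+y^2).$$
Suppose that $P(X_n,X_{n-1})$ satisfies the Gauss congruences of order $4$ at all large primes. Fix $n\in\Z^+$. By \eqref{PB} or \eqref{PA}, together with \eqref{zB}, we have
$$B_{p-3}\cdot(DP)(X_n,X_{n-1})\eq0\pmod p$$
for all large primes $p$. Bachmann \cite{Ba} proved that $B_{p-3}\not\eq0\pmod p$ for infinitely many primes $p$. So the rational number $(DP)(X_n,X_{n-1})$ is zero. As $n$ is arbitrary, Lemma \ref{dense} gives $DP=0$.

On linear forms, $D$ has eigenvalues $\pm\lambda$, where $\lambda=\sqrt5$ for $D_\beta$ and $\lambda=2\sqrt2$ for $D_A$. Let $\ell_+$ and $\ell_-$ be corresponding eigenvectors. Then
$$D(\ell_+^i\ell_-^j)=(i-j)\lambda\,\ell_+^i\ell_-^j,$$
so the kernel of $D$ on $\mathbb R[x,y]$ is $\mathbb R[\ell_+\ell_-]=\mathbb R[Q]$. Since $P$ and $Q$ have rational coefficients, $P\in\Q[Q]$. This ends the proof.
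\end{proof}

\end{document}
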